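# An exact scaling relation for the one-dimensional fixed-energy stochastic sandpile

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a scaling relation for the one-dimensional fixed-energy Manna sandpile and deduce that its exponents cannot be those of directed percolation. Let $a$ be the exponent with which the mean number of topplings per site diverges as the critical density is approached from below. For a class of initial states without long-wavelength density fluctuations, we show that if $1<a<\infty$, then the toppling interface has width exponent $a$ and correlation-length exponent $\nu_\perp=(1+a)/2$. Its roughness exponent therefore obeys $(2-\alpha)\nu_\perp=1$. The local roughness exponent is $1/2$ at short distances and $1$ at long ones. The proofs use the lattice dynamics only.

## I. Introduction

Stochastic sandpiles are standard models of self-organized criticality [1,2]. When grains are neither added nor lost, they undergo an absorbing-state transition at a critical density. The universality class of this transition has been debated for a quarter of a century.

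Dickman *et al.* [3] simulated the one-dimensional fixed-energy Manna model. They concluded that it belongs neither to the class of directed percolation (DP) nor to that of the linear interface model (LIM). Their data did not support the LIM relation $(2-\alpha)\nu_\perp=1$, and their roughness exponent $\alpha$ depended on the initial state. Basu *et al.* [4] later argued that the model crosses over to DP when the initial state is smooth enough. Further simulations disputed this [5].

Three more recent studies bear directly on the question.

- Le Doussal and Wiese [6] mapped the continuum theory believed to describe the model onto the LIM.
- Grassberger, Dhar and Mohanty [7] found LIM exponents, with local roughness exponent $1$, in large simulations of the related Oslo model.
- Chatterjee, Das and Pradhan [8] obtained $\nu_\parallel-\beta=2\nu_\perp-1$ from a hydrodynamic description and scaling assumptions, and observed that DP violates it.

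The last relation is the one proved here, and its prediction is due to these works. Rigorous results on the model concern the existence and location of the transition [9,10] and the mixing of the driven chain [11]. For the closely related activated random walk, relations between exponents are conjectured in [12]. We know of no earlier proof of such a relation for the Manna model.

Our main result, Theorem 1, determines the width and correlation length of the toppling interface from its mean height, and describes two regimes of local roughness. It assumes no scaling form. Its hypothesis $1<a<\infty$ would hold if the model were in the DP class, so the exclusion of DP needs no unproved assumption about the sandpile. Theorem 2 extends the exclusion to all initial states with bounded density fluctuations, using one more DP exponent.

In the LIM the relation follows from statistical tilt symmetry [13]: bending the interface is equivalent to changing the force. The Manna model has no evident symmetry of this kind, because its toppling noise grows with the height and grains leave in pairs. We construct a substitute by forced topplings. We also borrow the instruction representation [9], the no-passing principle [14], the site-by-site construction of toppling profiles [15], and a union bound over boundary values [12].

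Section II defines the model and states the results. Section III contains the proofs, and Sec. IV discusses their scope.

## II. Model

Each site $x\in\mathbb Z$ has an integer height $z_x$ and a Poisson clock of rate one. If $z_x\ge2$ when the clock rings, the site topples and sends two grains to independently chosen neighbors. We allow negative initial heights, but the dynamics never creates them.

Let $\omega_{x,k}$ be the number of grains sent left in the $k$th toppling of $x$. These *instructions* are independent Binomial$(2,\frac12)$ variables, independent of the initial state. Put

$$L_x(n)=\sum_{k\le n}\omega_{x,k},\qquad R_x(n)=2n-L_x(n),\qquad \sigma_x(n)=n-L_x(n).$$

Suppose each site is toppled $b_x\ge0$ times, legally or not. Write $\sigma_x=\sigma_x(b_x)$, and let $K_x=L_{x+1}(b_{x+1})-R_x(b_x)$ be the net flow from $x+1$ to $x$. The new heights $z^b$ satisfy

$$z^b_x-z_x=K_x-K_{x-1},\qquad b_{x+1}-b_x=K_x+\sigma_x+\sigma_{x+1}. \tag{1}$$

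The interface $H_x(t)$ counts the topplings of $x$ up to time $t$, and $u=H(\infty)$ is the *odometer*. A *barrier* on an interval is a nonnegative integer function $b$ with $z^b_x\le1$ at all interior sites. A finite odometer is a barrier on every interval.

**No passing.** If $b$ is a barrier on an interval and $H(t)\le b$ at both ends, then $H(t)\le b$ throughout the interval. Indeed, just before a first violation at $x$ we would have $H_x=b_x$ and $H_{x\pm1}\le b_{x\pm1}$. The height at $x$ would then be at most $z_x^b\le1$, so $x$ could not topple.

**Initial states.** A translation-invariant random state is *flat*, with density $\zeta$ and constant $A\ge1$, if for every finite interval $I$

$$\Big\langle\exp\Big(A^{-1}\Big|\sum_{x\in I}(z_x-\zeta)\Big|\Big)\Big\rangle\le2 .$$

Randomly shifted versions of the restricted-deposition and maximum-activity states of [3] are flat.

A flat state is *stirred* if $z_x=p_x+e_x$, where $e_x$ is Bernoulli$(\frac14)$ and independent of $(p_y)_{y\le x}$ and $(e_y)_{y<x}$. For examples, let $N_x=\lfloor\zeta x+\theta\rfloor$ with $\theta$ uniform on $[0,1)$.

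- The state $z_x=N_x-N_{x-1}+e_x-e_{x-1}$ is stirred for every $\zeta$.
- For $\zeta>\frac14$, put $S_x=\sup_{y\le x}(N_y+e_y+\dots+e_x)$ and $z_x=S_x-S_{x-1}=(N_x-S_{x-1})_++e_x$. This state has nonnegative heights. It is flat because $S_x-\zeta x$ lies between $-1$ and a constant plus the maximum of a random walk with negative drift.

A *preparation* is a family of flat states indexed by the density, with a common $A$.

**Observables.** With $\|\cdot\|_k$ the $L^k$ norm, define

$$m=\langle u_0\rangle,\quad W^2=\operatorname{Var}u_0,\quad C(r)=\frac{\operatorname{Cov}(u_0,u_r)}{W^2},\quad G(r)=\|u_r-u_0\|_2 .$$

Let $\zeta_c\in[0,1]$ be the supremum of the densities at which some stirred state has $m<\infty$, and let $\delta=\zeta_c-\zeta$. For a stirred preparation defined just below $\zeta_c$, set

$$a=\limsup_{\delta\downarrow0}\frac{\log m}{\log(1/\delta)} .$$

**Theorem 1.** *Suppose a stirred preparation has $1<a<\infty$. Put $\nu=(1+a)/2$ and $\xi=\delta^{-\nu}$. Let $\delta\to0$ along any sequence on which $m=\delta^{-a+o(1)}$. Such sequences exist, and every sequence qualifies if $m$ obeys a power law. Then, for each $\varepsilon>0$ and uniformly in $r$:*

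*(i) $W=\delta^{-a+o(1)}$.*

*(ii) $C(r)\to1$ for $r\le\xi\delta^{\varepsilon}$, and $C(r)\to0$ for $r\ge\xi\delta^{-\varepsilon}$.*

*(iii) $G(r)=\delta^{o(1)}\,Wr/\xi$ for $1/\delta\le r\le\xi$, whereas*
$$G(r)^2=(1+o(1))(2r-1)\,m\qquad\text{for }1\le r\le\delta^{-\min(1,a/3)+\varepsilon}.$$

*(iv) All stirred preparations have the same $a$, and every flat preparation has $m\le\delta^{-a-o(1)}$.*

Thus $\nu_\perp=\nu$, and $W=\xi^{\alpha+o(1)}$ with $\alpha=a/\nu=2-1/\nu$.

**Theorem 2.** *Consider any flat preparation, and let $\delta$ now denote the distance below some fixed density. Suppose that, as $\delta\to0$:*

- *$m$, $W$ and $\|u_0\|_4$ are all $\delta^{-a+o(1)}$, with $a>1$;*
- *$\min\{r:C(r)\le\frac12\}\le\delta^{-\nu_0+o(1)}$;*
- *$P(u_0\le\log^3(1/\delta))\le\delta^{p+o(1)}$, with $p>\nu_0$.*

*Then $\nu_0\ge(1+a)/2$.*

**Comparison with DP.** Since $m$ is the time integral of the active-site density, DP scaling predicts $a=\nu_\parallel-\beta$. The series values $\beta=0.276486$, $\nu_\parallel=1.733847$ and $\nu_\perp=1.096854$ [16] give

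$$\frac{1+a}{2}=1.2287\ne1.0969=\nu_\perp .$$

By Theorem 1, no stirred preparation has these exponents. The DP persistence exponent $\theta_l\approx1.5$ [17] predicts $p=\theta_l\nu_\parallel\approx2.6$. By Theorem 2, no flat preparation has the DP values of $a$, $\nu_\perp$ and $p$ together.

## III. Proofs

The letters $C$ and $c$ denote positive constants, and $\nabla^2$ is the discrete Laplacian.

### A. Changing the density

Forced topplings can turn a given state into a stirred one of a different density, leaving fresh instructions above.

**Lemma 1.** *Let $z$ be a fixed state on $I=[0,\ell]$, and choose a stirred law of density $\zeta'$. Suppose $y:I\to[h/3,2h/3]$ satisfies $\nabla^2y=\zeta'-z$ in the interior. From the instructions on $I$ and auxiliary randomness, one can construct a state $z'$ with the chosen law and instructions $\omega'$ independent of $z'$, with the following property. With probability at least $1-CA\ell/h$, there is $b:I\to[h/4,3h/4]$ such that $z^b=z'$ in the interior and $\omega'_{x,k}=\omega_{x,b_x+k}$.*

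On this event, $b'\ge0$ is a barrier for $(z',\omega')$ exactly when $b+b'$ is a barrier for $(z,\omega)$.

*Proof.* We may assume $h\ge1000\ell$. A nonzero step of $L_x$ has size two with probability $\frac13$. So the probability $q_T$ that $L_x$ jumps over the integer $T$ obeys $q_0=0$ and $q_T=(1-q_{T-1})/3$. Hence

$$|q_T-\tfrac14|\le3^{-T}. \tag{2}$$

*Construction.* Read the first $b_0=\lceil y_0\rceil$ instructions at site $0$. For $x=0,\dots,\ell-1$, read instructions at $x+1$ until $L_{x+1}$ first reaches or exceeds a target $T_x$, and let $b_{x+1}$ be the number read. Take $T_0=R_0(b_0)+\lceil y_1-y_0\rceil$. For $x\ge1$, draw $p_x$ from its conditional law given the earlier $p$'s and $e$'s, and take

$$T_x=p_x-z_x+2b_x-R_{x-1}(b_{x-1}).$$

Then $z_x^b$ is $p_x$ plus the overshoot of the target. By (2), we can choose $e_x$ to be exactly Bernoulli$(\frac14)$ given the past, and equal to the overshoot except with probability $3^{-T_x}$.

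If a target is below $h/5$, or if $e_x$ differs from the overshoot, stop and complete $z'=p+e$ with auxiliary randomness. Let $\omega'$ be the unread instructions. The pair $(z',\omega')$ has the required law. The probability of stopping because of an overshoot is at most $\ell3^{-h/5}\le C\ell/h$.

*Control of $b$.* List the variables $1-\omega$ in the order read, padding with independent copies. Put $c_x=\sum_{i=1}^x(z'_i-\zeta')$. By the inequalities of Kolmogorov and Markov, both of the following hold except with probability $CA\ell/h$:

- the first $\lceil(\ell+1)h\rceil$ partial sums of the list are at most $h/100$ in absolute value;
- $\sum_{x<\ell}|c_x|\le h/100$.

Assume these bounds, and that no overshoot stops the construction. Suppose inductively that $b_0,\dots,b_x$ have been constructed and are at most $h$. Let $g=b-y$ and $\kappa=K_0-(y_1-y_0)\in[0,2)$. For $i<x$, summing (1) gives

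$$K_i=\kappa+c_i+y_{i+1}-y_i,\qquad g_{i+1}-g_i=\kappa+c_i+\sigma_i+\sigma_{i+1}.$$

Therefore $|g_x|\le1+2\ell+4h/100\le h/20$. For $x\ge1$ the next target is

$$T_x=y_{x+1}+g_x+\sigma_x+\kappa+c_x-e_x ,$$

which is within $h/10$ of $y_{x+1}$. Likewise $T_0$ is within $h/10$ of $y_1$. So $T_x\in[h/5,4h/5]$. The bound on partial sums shows that this target is reached within $h$ instructions. This closes the induction and gives $|b-y|\le h/20$ on $I$. ∎

We will apply Lemma 1 above a prescribed floor. Let $z$ be flat with density $\zeta$. Let $\varphi\ge0$ satisfy $\nabla^2\varphi=\zeta'-\zeta$ on $I$, and take the floor $f=\lceil\varphi\rceil$. Define

$$F_x=\sum_{i=0}^{x-1}\sum_{j=1}^i(z_j-\zeta),\qquad Q_x=\sum_{i=0}^{x-1}\big[\sigma_i(f_i)+\sigma_{i+1}(f_{i+1})\big].$$

By (1), the function $y=h/2+\varphi-f-F+Q$ satisfies $\nabla^2y=\zeta'-z^f$.

For $h\ge20$, call the floor *regular* if $|F|$ and $|Q|$ are at most $h/20$ on $I$. Then $y\in[h/3,2h/3]$, so Lemma 1 applies to $z^f$ with the instructions above $f$. If $f\le M$, Jensen's inequality for $F$ and Hoeffding's for $Q$ give

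$$P(\text{floor not regular})\le2e^{-h/(20A\ell)}+2\ell e^{-ch^2/(M\ell)}. \tag{3}$$

For the zero floor the second term is absent.

Call $(\zeta',\ell,w)$ *pinned* if some stirred state of density $\zeta'$ has, with probability at least $\frac12$, a barrier on $[0,\ell]$ bounded by $w$. The next lemma is our substitute for tilt symmetry. In it, $A$ bounds the constants of both states.

**Lemma 2.** *Let $(\zeta',\ell,w)$ be pinned, and let $z$ be flat with density $\zeta$. Let $\nabla^2\varphi=\zeta'-\zeta$ and $0\le\varphi\le M$ on $[0,\ell]$. If $\Lambda\ge\max(C,A,2\log\ell)$, then with probability at least $1-e^{-\Lambda/3}$ the state $z$ has a barrier satisfying*

$$\varphi\le b\le\varphi+\Lambda^4\big(w+\ell+\sqrt{M\ell}\big).$$

*Proof.* Let $h=\lceil C_1\Lambda^2(w+\ell+\sqrt{M\ell})\rceil$, with $C_1$ a large constant. Use the floors $f^j=\lceil\varphi\rceil+jh$ for $0\le j<\lceil\Lambda\rceil$. By (3), they are all regular except with probability $C\ell\Lambda e^{-\Lambda}$.

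Condition on $z$ and on the instructions up to $f^j$, and suppose $f^j$ is regular. Lemma 1 then fails with probability at most $\frac16$. Since $w\le h/4$, there is a barrier between $f^j$ and $f^{j+1}$ with conditional probability at least $\frac13$. This event depends only on $z$ and the instructions up to $f^{j+1}$.

Hence the probability that no layer contains a barrier is at most $(2/3)^\Lambda+C\ell\Lambda e^{-\Lambda}\le e^{-\Lambda/3}$. For large $\Lambda$, all the layers lie within the stated bounds. ∎

**Lemma 3.** *If a stirred state of density $\zeta$ has $m<\infty$, then $(\zeta,\ell,C\ell^\varepsilon(m+\ell))$ is pinned for all $\ell$ and all $\varepsilon>0$. The constant depends on $\varepsilon$ and, polynomially, on $A$.*

*Proof.* Let $w(r)$ be the least $w$ with $P(\max_{[0,r]}u\le w)\ge\frac34$. Since $u$ is a barrier, $(\zeta,r,w(r))$ is pinned. Also $w(1)\le8m$.

Put $j=\lceil2/\varepsilon\rceil$, $n=\lceil\ell^{1/j}\rceil$ and $\Lambda=C+A+3j\log n$. Let $r\le n^{j-1}$. By Markov's inequality, $u\le M:=16nm$ at all of $0,r,\dots,nr$ with probability at least $\frac78$. Apply Lemma 2 with $\varphi\equiv M$ on each of the $n$ intervening blocks. All $n$ barriers exist with probability at least $\frac78$. No passing then gives

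$$w(nr)\le M+\Lambda^4\big(w(r)+r+\sqrt{Mr}\big)\le C\Lambda^4\big(w(r)+nm+n^j\big).$$

Iterate $j$ times, and use $\ell\le n^j\le2^j\ell$. ∎

### B. The absorbing phase

Lowering the density lets us bend barriers into valleys, which confine the interface.

**Proposition 4.** *Suppose a stirred state of density $\zeta+\eta$, with $0<\eta\le1$, has mean odometer at most $\bar m$, where $\bar m\ge1/\eta$. Let $z$ be flat with density $\zeta$. Fix $\varepsilon>0$, and let $\bar m$ exceed a constant depending on $\varepsilon$ and $A$. For each integer $\ell\ge\bar m^{\varepsilon}\sqrt{\bar m/\eta}$, put $B=\eta\ell^2$. Then:*

*(a) with probability at least $1-e^{-(\log\ell)^2/3}$, there is a barrier on $[-\ell,\ell]$ with $0\le b_x-\eta x^2/2\le B/8$;*

*(b) $P(u_0>B/8)\le e^{-(\log\ell)^2/4}$.*

*In particular, $\|u_0\|_k\le C_k\bar m^{1+2\varepsilon}$ for every $k$.*

*Proof.* Write $\ell=\lambda\sqrt{\bar m/\eta}$. Then $\eta\ell\ge\lambda$ and $\sqrt{\bar m}\le\ell\le\lambda^{1+1/\varepsilon}$. Apply Lemma 3 with a small exponent $\varepsilon'$, and then Lemma 2 with $\varphi=\eta x^2/2$ and $\Lambda=(\log\ell)^2$. This gives

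$$\frac{b-\varphi}{B}\le C\ell^{2\varepsilon'}\Big(\frac{\bar m}{B}+\frac{\ell}{B}+\sqrt{\frac{\ell}{B}}\Big)\le C\ell^{2\varepsilon'}\lambda^{-1/2}\le\frac18 ,$$

which proves (a).

Let $P_\ell=P(H_0(t)>\eta\ell^2/8)$. The barrier in (a) is at least $\eta(2\ell)^2/8$ at both ends. No passing and translation invariance therefore give

$$P_\ell\le e^{-(\log\ell)^2/3}+2P_{2\ell}.$$

Since $\langle H_0(t)\rangle\le t$, we have $2^nP_{2^n\ell}\to0$. Iterating and then letting $t\to\infty$ proves (b). Summing (b) over dyadic $\ell$ gives the moment bound. ∎

Proposition 4 shows that every flat state has $m<\infty$ below $\zeta_c$. With $\eta=\delta/2$, it shows that a stirred preparation of exponent $a$ forces $m\le\delta^{-\max(a,1)-o(1)}$ for every flat preparation. Applying this in both directions proves Theorem 1(iv).

Now fix the preparation of Theorem 1, and set $\mu=\delta^{-a}$ and $\alpha=a/\nu$. Then

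$$\mu=\xi^\alpha=\delta\xi^2,\qquad \alpha>1,\qquad a-\nu>0 .$$

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(\delta^k)$ for every $k$. Polynomially many such events hold simultaneously w.o.p. Proposition 4 gives, for every $k$ and $\varepsilon>0$,

$$\|u_0\|_k\le\mu\delta^{-o(1)},\qquad u_0\le\mu\delta^{-\varepsilon}\ \text{ w.o.p.} \tag{4}$$

### C. Interface representation

Barriers borrowed from lower densities make the interface smooth on scales below $\xi$.

**Lemma 5.** *For each $\varepsilon>0$, w.o.p., for all $1\le r\le\xi$,*

$$|u_r-u_0|\le\delta^{-\varepsilon}\big(\mu r/\xi+\sqrt{\mu r}\big).$$

*Proof.* Take $\varepsilon'$ much smaller than $\varepsilon$. For $1\le R\le\xi$, let $\delta'=\min(\delta_0,R^{-1/\nu})$, where $\delta_0$ is a small constant. Then $\delta'\ge\delta$. By Lemma 3 and the definition of $a$, the triple $(\zeta_c-\delta',2R,\delta^{-\varepsilon'}R^\alpha)$ is pinned.

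For integers $0\le i,j\le\mu\delta^{-\varepsilon'}$, let $\varphi$ have end values $i,j$ on $[x-R,x+R]$ and satisfy $\nabla^2\varphi=\delta-\delta'$. It is concave, and it exceeds its chord by at most $\delta'R^2\le R^\alpha$.

Apply Lemma 2 with $\Lambda=\log^2(1/\delta)$ to all these parabolas at once. By (4), one of them has the end values of $u$. No passing gives, w.o.p., for all $|x|\le\xi$ and $R\le\xi$,

$$u_x\le\tfrac12(u_{x-R}+u_{x+R})+\delta^{-\varepsilon/2}\big(R^\alpha+\sqrt{\mu R}\big).$$

With $x=R$, this reads

$$\frac{u_R-u_0}{R}\le\frac{u_{2R}-u_0}{2R}+\delta^{-\varepsilon/2}\big(R^{\alpha-1}+\sqrt{\mu/R}\big).$$

Iterate over $R=r,2r,4r,\dots$ as long as $R\le\xi$. By (4), the final slope is at most $\delta^{-\varepsilon/2}\mu/\xi$. The errors sum to at most $C\delta^{-\varepsilon/2}(\mu/\xi+\sqrt{\mu/r})$. This bounds $u_r-u_0$. The centers $x=r-R$ bound $u_0-u_r$ in the same way. ∎

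On scales slightly above $\xi$, the interface comes down far below its mean.

**Lemma 6.** *Let $0<\gamma<(a-\nu)/8$ and $s=\lceil\mu\delta^\gamma\rceil$. W.o.p., some site of $[1,\xi\delta^{-5\gamma}]$ has $u\le3s$.*

*Proof.* Put $\ell=\lceil\xi\delta^{-\gamma}\rceil$ and $B=\delta\ell^2/2\sim\mu\delta^{-2\gamma}/2$. A *$d$-valley* is a barrier on $[-\ell,\ell]$, or on a translate, with minimum at most $d$ and both end values at least $3B/8$.

By Proposition 4(a), with probability at least $\frac12$ there is a barrier with minimum at most $B/8$ and end values at least $B/2$. For small $\delta$ we have $B/(8s)+1\le\delta^{-3\gamma}/8$. So there is a deterministic integer $0\le k\le B/(8s)$ such that, with probability at least $4\delta^{3\gamma}$, some such barrier has its minimum in $[ks,(k+1)s)$.

We claim that the stirred state has a $2s$-valley with probability at least $3\delta^{3\gamma}$. This is immediate if $k=0$. Otherwise take the constant floor $f=(k-1)s$, with $h=s$ and $\zeta'=\zeta$. It is regular w.o.p. by (3), because $s/\ell$ and $s^2/(B\ell)$ grow as powers of $1/\delta$. Lemma 1 converts $z^f$ into a copy of the stirred state, and fails with probability $O(\ell/s)=O(\delta^{6\gamma})$. The floor and the conversion together use at most $ks$ topplings per site. Subtracting them from the barrier leaves a $2s$-valley for the copy, which proves the claim.

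The interval $[1,\xi\delta^{-5\gamma}]$ contains at least $\delta^{-4\gamma}/4$ disjoint translates of $[-\ell,\ell]$. W.o.p. the zero floor is regular on all of them, with $h=s$. Condition on such a $z$. By Lemma 1 and the claim, each translate has a $3s$-valley with probability at least $\delta^{3\gamma}$. These events are conditionally independent, so w.o.p. one of them occurs.

By (4), w.o.p. $u\le\mu\delta^{-\gamma}<3B/8$ at the ends of all the translates. No passing gives $u\le3s$ at the bottom of the valley. ∎

*Proof of Theorem 1(i).* The upper bound follows from (4). By Lemmas 5 and 6, w.o.p. the interval $[1,2\xi\delta^{-5\gamma}]$ contains $\lfloor\xi\delta^\gamma\rfloor$ consecutive sites with $u\le\mu\delta^{\gamma/2}$. This is below $m/2$ along our sequence. Translation invariance gives $P(u_0\le m/2)\ge c\delta^{6\gamma}$, so $W^2\ge c\delta^{6\gamma}m^2$. As $\gamma$ is arbitrarily small, (i) follows. ∎

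*Proof of Theorem 1(ii).* Lemma 5 and (4) give

$$G(r)\le\delta^{-o(1)}\big(\mu r/\xi+\sqrt{\mu r}\big),\qquad r\le\xi. \tag{5}$$

Since $1-C(r)=G(r)^2/(2W^2)$, the first limit follows from (i).

For the second, take $\gamma<\varepsilon/6$, $\ell=\lceil\xi\delta^{-5\gamma}\rceil$ and $h=12s$. Given $z$, apply Lemma 1 on $[-\ell,\ell]$ above the zero floor, choosing the law of the stirred state itself. If the floor is not regular, sample $(z',\omega')$ independently instead. Let $v$ be a barrier for $(z',\omega')$ with the smallest possible value at the origin, and put $V=v_0$.

The conditional law of $V$ does not depend on $z$. Since the odometer of a stirred state is a barrier, $\langle V\rangle\le m$ and $\|V\|_4\le\|u_0\|_4$.

Except with probability $O(\ell/h)=O(\delta^{2\gamma})$, the function $b+v$ is a barrier for $z$, and $3s\le b\le9s$. By Lemma 6, w.o.p. each side of the origin in $[-\ell,\ell]$ contains a site with $u\le3s$. No passing between these two sites gives $u_0\le9s+V$. By the Cauchy–Schwarz inequality and (4),

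$$\langle(u_0-V)_+\rangle\le\mu\delta^{\gamma-o(1)}.$$

Because $\langle V\rangle\le\langle u_0\rangle$, the norm $\|u_0-V\|_1$ is at most twice this. Interpolating with the fourth moment gives

$$\|u_0-V\|_2\le\mu\delta^{\gamma/3-o(1)}.$$

For $r>2\ell$, construct $V^{(r)}$ in the same way around $r$. Given $z$, the variables $V$ and $V^{(r)}$ are independent, with laws that do not depend on $z$. So they are independent. Hence

$$|\operatorname{Cov}(u_0,u_r)|\le\mu^2\delta^{\gamma/3-o(1)}=o(W^2).\qquad∎$$

*Proof of Theorem 1(iii).* Since $\xi^2/\mu=1/\delta$, the first term of (5) dominates when $r\ge1/\delta$. For the lower bound, let $k$ be the least integer with $kr\ge\xi\delta^{-\varepsilon}$. By (ii) and the triangle inequality, $W\le G(kr)\le kG(r)$. As $\varepsilon$ is arbitrary, the first assertion follows.

For short distances, sum (1) with $b=u$:

$$u_r-u_0=\sum_{x=0}^{r-1}K_x+X_r,\qquad X_r=\sigma_0+2\sigma_1+\dots+2\sigma_{r-1}+\sigma_r. \tag{6}$$

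The processes $\sigma_x(H_x(t))$ are orthogonal martingales with second moments $\langle H_x(t)\rangle/2$. Thus $\langle X_r^2\rangle=(2r-1)m$ exactly.

The final height at $x$ lies between $\min(z_x,0)$ and $1$, so $|K_x-K_{x-1}|\le|z_x|+1$. Using (6) at distance $R=\lceil\mu^{1/3}\rceil\le\xi$, and then (5), we get

$$\|K_0\|_2\le CR+\frac{G(R)+\|X_R\|_2}{R}\le\delta^{-o(1)}\big(\mu^{1/3}+\mu/\xi\big).$$

If $r\le\delta^\varepsilon\min(\mu^{1/3},1/\delta)$, then $r\|K_0\|_2=o(\sqrt{mr})$. So $X_r$ dominates in (6). ∎

### D. Effects of initial preparation

A few forced topplings make any flat state almost stirred. This is what extends the exclusion of DP beyond stirred states.

*Proof of Theorem 2.* Put $n=\lceil\log^2(1/\delta)\rceil$ and $b_x=\min\{k:L_x(k)\ge n\}$. Then

$$z^b_x=\big[z_x+R_{x-1}(b_{x-1})-2b_x+n\big]+\big[L_{x+1}(b_{x+1})-n\big].$$

This is a decomposition $p_x+e_x$ with the independence required of a stirred state, except that $e_x$ has parameter $q_n$ in place of $\frac14$. By (2), the difference adds only $\ell3^{-n}$ to the failure probability in Lemma 1. This is negligible for $\ell$ polynomial in $1/\delta$.

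We have $|K_x|\le2b_x+2b_{x+1}$, and $b_x$ is a sum of at most $n$ geometric waiting times. So $z^b$ is flat with constant $O(n)$, and w.o.p. $b_x\le\log^3(1/\delta)$. The instructions above $b$ are independent of $z^b$.

Fix $p'<p$. On an interval of length $O(\delta^{-p'})$, the third hypothesis gives $u\ge b$ with probability $1-o(1)$. Then $u-b$ is a barrier for $z^b$. The proof of Lemma 3 therefore applies at these lengths, with $z^b$ as the stirred state. It shows that

$$\big(\zeta,\ \ell,\ \delta^{-o(1)}(m+\ell)\big)\ \text{ is pinned for }\ \ell\le\delta^{-p'}. \tag{7}$$

Suppose, for a contradiction, that $\nu_0<(1+a)/2$. Choose $\nu_1,\nu_2$ and then $\tau>0$ so that

$$\nu_0<\nu_1<\nu_2<\min\Big(p,\frac{1+a}2\Big),\qquad \nu_2<(1-\tau)p,\qquad 2\nu_2-1+\tau<a .$$

Put $\mu=\delta^{-a}$, $R=\lceil\delta^{-\nu_2}\rceil$, $\delta'=\delta^{1-\tau}$ and $M=\mu\delta^{-\varepsilon}$. Use (7) at $\delta'$. As in Lemma 5, apply Lemma 2 to all parabolas on $[0,R]$ with $\nabla^2\varphi=\delta-\delta'$ and integer end values in $[0,M]$, now with $\Lambda=\log^3(1/\delta)$. W.o.p., if $u_0,u_R\le M$, then for all $r\le\delta^{-\nu_1}$

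$$u_r-u_0\le Mr/R+\delta'R^2+\delta^{-o(1)}\big(\mu\delta^{a\tau}+R+\sqrt{MR}\big).$$

Since $\nu_2<a$, every term is at most $\mu\delta^{c}$ when $\varepsilon$ is small. The interval $[r-R,r]$ gives the same bound for $u_0-u_r$.

By the fourth-moment hypothesis, one of the four end values exceeds $M$ with probability at most $\delta^{4\varepsilon-o(1)}$. By Hölder's inequality, the exceptional events contribute at most $\mu\delta^{\varepsilon-o(1)}$ to $G(r)$.

Hence $G(r)=o(W)$, and $C(r)\to1$ uniformly for $r\le\delta^{-\nu_1}$. This contradicts the second hypothesis. ∎

## IV. Discussion

The separation from DP, which Ref. [3] inferred from simulations and Ref. [4] contested, follows from an exact constraint on the exponents. The constraint holds for initial states whose density fluctuations are bounded, so it cannot be attributed to random deposition. It is the same constraint that tilt symmetry imposes on the LIM. The Oslo-model values $\nu_\perp=4/3$ and $\alpha=5/4$ [7] satisfy it, with $a=5/3$.

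Theorem 1(iii) also shows how the Manna interface differs from a linear one. At short distances the toppling noise dominates, and the interface has the mean-square increments of a random walk. Between $1/\delta$ and $\xi$ the local roughness exponent is $1$. This suggests that the value $0.59(3)$ reported in [3] is an effective exponent between the two regimes. Two kinds of local-slope scaling were also seen numerically in [18].

The results have the following limits.

- We have not computed $a$ or proved that $1<a<\infty$. If these inequalities fail, the model already disagrees with DP.
- The exponents concern the absorbed interface below the transition. We prove nothing about the stationary active phase.
- We have not identified $\zeta_c$ with the threshold for random deposition, which does not produce flat states.
- For flat states that are not stirred, we obtain inequalities only.

Whether the one-dimensional Manna model has the same exponent values as the LIM remains open.
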